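\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{The number of minimal zero-sum sequences in $\F_p^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{zero-sum sequences, coloured partitions, exponential sums, saddle-point method, invariants of abelian groups}
\subjclass[2020]{11B30, 11P70, 11P82, 13A50}

\begin{abstract}
The minimal zero-sum sequences over a finite abelian group index the generators of the ring of invariants of its regular representation. We prove an asymptotic formula for their number when the group is $\F_p^d$, with $d\ge2$ fixed and $p$ a large prime. For $d=2$ the number is $(5.3527\ldots+o(1))^p$, and for $d\ge3$ its logarithm is asymptotic to $\binom{d-1}{2}p\log p$. The formula comes from a structure theorem: for almost every such sequence, exactly one linear form sends the terms outside its kernel to a partition of $p$. We also find the length of a typical minimal zero-sum sequence.
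\end{abstract}

\maketitle

\section{Introduction and background}\label{intro}

A \emph{sequence} over a finite abelian group $G$ is a finite multiset of elements of $G$. It is \emph{zero-sum free} if none of its nonempty subsequences has sum $0$. A nonempty sequence with sum $0$ whose proper subsequences are all zero-sum free is a \emph{minimal zero-sum sequence}, or an \emph{atom}. A basic theorem of Olson \cite{Olson} from 1969 says that every zero-sum free sequence $S$ over $\F_p^d$ has length
\begin{equation}\label{olson}
|S|\le d(p-1),
\end{equation}
so that the longest atoms have length $d(p-1)+1$. Much has since been learned about long atoms. The total number of atoms of a group is far less well understood, as Cziszter, Domokos and Geroldinger point out in their survey \cite{CDG}. Here we determine this number asymptotically for the groups $\F_p^d$ of any fixed rank $d\ge2$. Our most precise statement is Theorem \ref{full}. In terms of elementary functions, the outcome is as follows.

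\begin{theorem}\label{simple}
Fix $d\ge2$, and let $a_d$ be the number of minimal zero-sum sequences over $\F_p^d$. There are an absolute constant $\kappa=5.3527\ldots$ and a positive constant $C_d$ such that
\[
a_d\sim C_d\,p^{\frac{3d-4}{2}}\left(\kappa\,e^{d-2}\,p^{\frac{(d-1)(d-2)}{2}}\right)^{p}\exp\left(\pi\sqrt{\frac{2p}{3}}\right)
\]
as $p\to\infty$ through the primes.
\end{theorem}

\begin{remark*}
The constants are given in \eqref{constants} and \eqref{Cd}. A typical atom is built in layers along a flag of subspaces, and this explains the shape of the formula. The innermost line gives the last factor, the next layer gives $\kappa^p$, and the layer of dimension $j\ge3$ gives $(ep^{j-2})^p$.
\end{remark*}

\subsection{Earlier results}
The counting results known to us concern cyclic groups. Every partition of $n$ gives an atom of $\mathbb Z/n\mathbb Z$, and Dixmier, Erd\H os and Nicolas \cite{DEN} studied the number of atoms of this group in order to bound the number of fundamental invariants of binary forms. Long atoms can be counted exactly. The next formula is due to Ponomarenko \cite{Pon} for $\ell>2n/3$, and in general it follows from the structure theorem of Savchev and Chen \cite{SC} and Yuan \cite{Yuan}.

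\begin{theoremletter}[see \cite{CDG}]
For $\ell\ge\lfloor n/2\rfloor+2$, the number of atoms of length $\ell$ over $\mathbb Z/n\mathbb Z$ is $\varphi(n)$ times the number of partitions of $n$ into $\ell$ parts.
\end{theoremletter}

\noindent
For prime moduli, Nguyen and Vu gave an approximate description that holds for all lengths. We will use it twice. For $a\in\F_p$, write $\overline a$ for its representative in $\{0,\dots,p-1\}$, and put $\|a\|=\min(\overline a,p-\overline a)$.

\begin{theoremletter}[Nguyen--Vu, \cite{NV1}]\label{NV}
Let $p$ be a large prime, let $1\le m\le p$, and let $S$ be a sequence over $\F_p$ in which no value occurs more than $m$ times.
\begin{enumerate}
\item[(i)] If $S$ is zero-sum free, then one can delete $O((pm)^{6/13}\log^2p)$ terms and find $b\ne0$ so that the remaining terms satisfy $\sum\overline{bx}<p$.
\item[(ii)] If some element of $\F_p$ is not the sum of a nonempty subsequence of $S$, then the same holds with the conclusion $\sum\|bx\|<p$.
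\end{enumerate}
\end{theoremletter}

\noindent
They deduced an asymptotic formula for the logarithm of the number of zero-sum free sequences over $\F_p$ with bounded multiplicities. In higher rank, attention has gone to extremal questions. Reiher \cite{Rei} classified the atoms of maximal length in $\F_p^2$. Nguyen and Vu \cite{NV2} described the sequences over $\F_p^d$ whose subsums miss a point, building on work of Alon and Dubiner \cite{AD}. Pohoata and Zakharov found the asymptotic size of the largest zero-sum free set.

\begin{theoremletter}[Pohoata--Zakharov, \cite{PZ}]
For fixed $d\ge2$, the largest zero-sum free subset of $\F_p^d$ has $(d-1+o(1))p$ elements.
\end{theoremletter}

The bound \eqref{olson} gives $\log a_d\le(d(d-1)+o(1))p\log p$, and atoms of small groups have been enumerated by computer \cite{FMPT}. We know of no earlier asymptotic formula for $\log a_d$ for any $d\ge2$. Results on atoms of nearly maximal length do not reach this question, since Theorem \ref{shape} shows that a typical atom is shorter than the longest by about $1.29p$.

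\subsection{The full asymptotic formula}
Let $V=\F_p^d$ and $N=p^{d-1}$. We write $z_d$ for the number of zero-sum free sequences over $V$, the empty sequence included. Given a nonzero linear form $f$ on $V$, define the \emph{weight} of a sequence $S$ by
\[
w_f(S)=\sum_{x\in S}\overline{f(x)}.
\]
The weight of an atom is a multiple of $p$. Since $f$ takes each value $N$ times, a sequence lying outside $\ker f$ is a partition of its weight into parts of $N$ colours. We therefore put
\[
\Psi(t)=\prod_{k\ge1}(1-t^k)^{-1},\qquad \Psi(t)^N=\sum_{n\ge0}P_N(n)t^n.
\]
Thus $P_1$ is the ordinary partition function. Let $\tau\approx0.3413$ be the solution in $(0,1)$ of
\begin{equation}\label{tau}
\sum_{k\ge1}\frac{k\tau^k}{1-\tau^k}=1,
\end{equation}
and set
\begin{equation}\label{constants}
\kappa=\frac{\Psi(\tau)}{\tau},\qquad v=\sum_{k\ge1}\frac{k^2\tau^k}{(1-\tau^k)^2},\qquad s=\frac{\tau}{1-\tau},\qquad \lambda=\sum_{k\ge1}\frac{\tau^k}{1-\tau^k}.
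\end{equation}
Numerically, $v\approx2.22$, $s\approx0.518$ and $\lambda\approx0.712$. A standard saddle-point calculation gives the size of $P_N(p)$.

\begin{proposition}\label{growth}
Fix $d\ge2$. As $p\to\infty$,
\[
P_N(p)\sim\frac{\kappa^p}{\sqrt{2\pi vp}}\quad(d=2),\qquad
P_N(p)\sim\gamma_d\,\frac{(ep^{d-2})^p}{\sqrt{2\pi p}}\quad(d\ge3),
\]
where $\gamma_3=e^{3/2}$ and $\gamma_d=1$ for $d\ge4$.
\end{proposition}

The main theorem lowers the rank by one, with a very small error.

\begin{theorem}\label{full}
Fix $d\ge2$. Then
\[
a_d=\frac{p^d-1}{N}\,P_N(p)\,z_{d-1}\left(1+O\big(\exp(-p^{1/3})\big)\right).
\]
Moreover, all but a proportion $O(\exp(-p^{1/3}))$ of the atoms of $V$ have weight $p$ for exactly one linear form.
\end{theorem}

\subsection{The length of a typical atom}
To iterate Theorem \ref{full} we must pass from $a_d$ back to $z_d$. Appending to a zero-sum free sequence the negative of its sum produces an atom, and deleting any term of an atom reverses this. Hence
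\begin{equation}\label{za}
z_d=\sum_{A\text{ atom}}|\supp A|,
\end{equation}
where $\supp A$ is the set of distinct terms of $A$.

\begin{theorem}\label{shape}
Fix $d\ge2$. All but $o(a_d)$ of the atoms $A$ of $V$ satisfy
\[
|A|=(d-2+\lambda+o(1))p,\qquad |\supp A|=(d-2+s+o(1))p.
\]
Consequently $z_d\sim(d-2+s)\,p\,a_d$.
\end{theorem}

The regular representation of a finite abelian group $G$ has a basis of eigenvectors indexed by $\widehat G\cong G$. In the corresponding coordinates the invariant monomials are the zero-sum sequences, and the atoms form a minimal generating set of the invariant ring (see \cite{CDG}). This gives the following.

\begin{corollary}
Fix $d\ge2$. The size of a minimal homogeneous generating set for the invariants of the complex regular representation of $(\mathbb Z/p\mathbb Z)^d$ is given asymptotically by Theorem \ref{simple}. Almost all of the generators have degree $(d-2+\lambda+o(1))p$.
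\end{corollary}

\subsection{Proof of Theorem \ref{simple} given Theorems \ref{full} and \ref{shape}}
The recursion starts from
\begin{equation}\label{z1}
z_1\sim\frac{\sqrt p}{2\sqrt2\,\pi}\exp\left(\pi\sqrt{\frac{2p}{3}}\right),
\end{equation}
which we deduce from Theorem \ref{NV} in Section \ref{rankone}. Theorem \ref{full} and Proposition \ref{growth} now give
\[
a_2\sim pP_p(p)z_1\sim\frac{p\,\kappa^p}{4\pi^{3/2}v^{1/2}}\exp\left(\pi\sqrt{\frac{2p}{3}}\right).
\]
For $d\ge3$ we also use Theorem \ref{shape}, and find that
\[
\frac{a_d}{a_{d-1}}\sim(d-3+s)\,p^2P_N(p)\sim\frac{\gamma_d\,(d-3+s)}{\sqrt{2\pi}}\,p^{3/2}(ep^{d-2})^p.
\]
Multiplying these relations proves Theorem \ref{simple}, with
\begin{equation}\label{Cd}
C_2=\frac{1}{4\pi^{3/2}v^{1/2}},\qquad C_d=\frac{e^{3/2}\,s(s+1)\cdots(s+d-3)}{(2\pi)^{(d-2)/2}}\,C_2\quad(d\ge3).
\end{equation}

\subsection{Organization and notation}
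Section \ref{method} describes the method. Section \ref{saddle} proves Proposition \ref{growth} and counts the atoms of weight $p$. The proof of Theorem \ref{full} occupies Sections \ref{setup}, \ref{hyper} and \ref{main}, and Theorem \ref{shape} is proved in Section \ref{shapesec}. Section \ref{rankone} supplies the starting value \eqref{z1}.

The prime $p$ is always large in terms of $d$. Implied constants may depend on $d$, as may the positive constant $c$, which can change from line to line. We write $\cL=\log p$ and $e(\alpha)=e^{2\pi i\alpha}$. Unions of sequences are taken with multiplicity. The set $\Sigma(S)$ consists of the sums of all subsequences of $S$, including the empty sum $0$, and $\Sigma_m(S)$ consists of the sums of the subsequences of length $m$.

\section{The method}\label{method}

We study subsums by means of additive characters. Suppose that a sequence lies in an affine subspace, and that the real parts of all non-principal characters are bounded away from $1$ on average over small multiples of its differences. Then the principal character dominates, and the subsums of a given length fill a whole coset. If this condition fails, the sequence lies almost entirely in a few parallel hyperplanes, and we repeat the test in each of them.

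This cuts a zero-sum free sequence into a small number of pieces. The polynomial method bounds the total length of the pieces of each dimension, and it follows that almost every zero-sum free sequence has a piece of dimension $d-1$. Such a piece determines a linear form $f$ up to a scalar, and Theorem \ref{NV} applies to the values of $f$.

From then on we compare each family of sequences with the generating function $\Psi^N$ at its saddle point. A first comparison shows that the terms with $f=1$ are usually well spread and number more than $p/2$. This forces the weight to be at most $p+O(\cL^5)$ after $O(\cL^5)$ terms have been removed. A second comparison disposes of these last exceptions.

\section{Proof of Proposition \ref{growth}}\label{saddle}

We first locate $\tau$. The left side of \eqref{tau} increases with $\tau$ and exceeds $1$ at $1/2$. At $1/3$ it is at most $\frac12+\frac98\sum_{k\ge2}k3^{-k}=\frac{31}{32}$. Thus $1/3<\tau<1/2$, and so $1/2<s<1$. For the rest of the paper we fix a number $\beta$ with
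\[
1/2<\beta<s.
\]
Define
\[
\rho=\begin{cases}\tau,&d=2,\\ p/N,&d\ge3,\end{cases}
\qquad \Lambda=\rho^{-p}\Psi(\rho)^N,\qquad \Omega=\Lambda z_{d-1}.
\]
All exceptional families will be measured against $\Omega$. In both cases we have
\begin{equation}\label{facts}
\rho<\frac12,\qquad N\rho\asymp p,\qquad N\log\Psi(\rho)\ll p,\qquad \frac{N\rho}{1-\rho}\ge sp.
\end{equation}

\begin{proof}[Proof of Proposition \ref{growth}]
Write $\Phi(t)=\log\Psi(t)=\sum_{n\ge1}c_nt^n$, where $c_n=\sum_{j\mid n}1/j$. By Cauchy's formula,
\[
P_N(p)=\Lambda\int_{-1/2}^{1/2}\exp\big(N\Phi(\rho e(\alpha))-N\Phi(\rho)-2\pi ip\alpha\big)\,d\alpha.
\]
Since $c_n>0$ and $c_1=1$, the real part of the exponent is at most $-N\rho(1-\cos2\pi\alpha)\le-cp\alpha^2$. Put $v_2=v$ and $v_d=1$ for $d\ge3$. Our choice of $\rho$ gives
\[
N\sum_n nc_n\rho^n=p+O(1),\qquad N\sum_n n^2c_n\rho^n=v_dp+O(1),\qquad N\sum_n n^3c_n\rho^n\ll p.
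\]
So the exponent equals $-2\pi^2v_dp\alpha^2+O(|\alpha|+p|\alpha|^3)$. Substituting $\alpha=y/\sqrt p$ and using dominated convergence, we obtain
\begin{equation}\label{PLambda}
P_N(p)\sim\frac{\Lambda}{\sqrt{2\pi v_dp}}.
\end{equation}
Finally, $\Lambda=\kappa^p$ if $d=2$, while $\Lambda=(N/p)^p\exp(p+\frac32p^2/N+o(1))$ if $d\ge3$.
\end{proof}

The next lemma produces the main term of Theorem \ref{full}.

\begin{lemma}\label{standardcount}
Let $f$ be a nonzero linear form with kernel $H$. The atoms $A$ with $w_f(A)=p$ are exactly the sequences $T\cup B$ with sum $0$, where $T$ is a zero-sum free sequence over $H$ and $B$ is a sequence of weight $p$ lying outside $H$. For each $T$ there are $P_N(p)/N+O(N)$ choices of $B$.
\end{lemma}

\begin{proof}
Let $A$ have sum $0$ and weight $p$. Let $T$ and $B$ be its parts inside and outside $H$. A zero-sum subsequence has weight $0$ or $p$, so it or its complement lies in $T$. Hence $A$ is an atom if and only if $T$ is zero-sum free.

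A sequence $B$ of weight $p$ has its sum in $H$, and we detect a prescribed sum with the $N$ characters of $H$. Each of them has the form $e(\theta(x)/p)$ for a linear form $\theta$ on $V$. Its sum over all $B$ is the coefficient of $t^p$ in
\[
\prod_{a=1}^{p-1}\ \prod_{f(x)=a}\big(1-t^ae(\theta(x)/p)\big)^{-1}.
\]
For $\theta=0$ this coefficient is $P_N(p)-N$. If $\theta$ does not vanish on $H$, it takes each value $N/p$ times on every coset of $H$. The product is then $\prod_{a<p}(1-t^{ap})^{-N/p}$, and the coefficient is $N/p$. The result follows by orthogonality.
\end{proof}

By \eqref{za}, \eqref{PLambda} and Lemma \ref{standardcount},
\begin{equation}\label{Omegaz}
z_d\ge a_d\gg p^{-d}\,\Omega.
\end{equation}
Since $\Lambda\ge\rho^{-p}\ge\max(2^p,p^{(d-2)p})$, induction on $d$ now gives
\begin{equation}\label{Omegalower}
\Omega\ge2^p,\qquad \Omega\ge p^{\binom{d-1}{2}p-O(1)}.
\end{equation}

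\section{Proof of Theorem \ref{full}: The setup}\label{setup}

Let $\Pi=u+W$ be an affine subspace of $V$ of positive dimension, and let $K$ be an integer with $1\le K\le p/\cL$. A \emph{$K$-slab} of $\Pi$ is a set
\[
\{x\in\Pi:\|\theta(x)-b\|\le K\},
\]
where $b\in\F_p$ and $\theta$ is a linear form that does not vanish on $W$. It is a union of $2K+1$ hyperplanes of $\Pi$. Put
\[
\delta=\cL^{-2},\qquad r(K)=\lceil p\cL^4/K\rceil.
\]
We call a sequence $X$ in $\Pi$ \emph{$K$-thick} if $|X|\ge p\cL^7/K$ and every $K$-slab of $\Pi$ omits at least $\delta|X|$ terms of $X$. The following lemma is a form of the expansion argument of Alon and Dubiner \cite{AD}.

\begin{lemma}\label{cover}
Let $X$ be $K$-thick in $u+W$, and let $r=r(K)$. For some $1\le k\le r$ there is a subsequence $R$ of length $2k$ with $\Sigma_k(R)=ku+W$. Moreover,
\[
\Sigma_m(X)=mu+W\qquad(r\le m\le|X|-r).
\]
\end{lemma}

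\begin{proof}
Let $X'$ be obtained from $X$ by deleting at most $2r$ terms. As $2r\le\delta|X|/2$, every $K$-slab omits at least $\delta|X'|/2$ terms of $X'$. Put $J=\lceil p/K\rceil$. Choose terms $x,y$ of $X'$ and an integer $1\le j\le J$ independently and uniformly, and let $\xi=j(x-y)$.

Suppose that $\theta$ does not vanish on $W$. For each $y$, we have $\|\theta(x-y)\|>K$ with probability at least $\delta/2$. When this happens,
\[
\bigg|\frac1J\sum_{j=1}^Je\Big(\frac{j\theta(x-y)}p\Big)\bigg|\le\frac{p}{2JK}\le\frac12.
\]
Thus $\Re\,\mathbb E\chi(\xi)\le1-\delta/4$ for every non-principal character $\chi$ of $W$.

For a set $Y\subset W$ we have
\[
|Y\cap(Y+\xi)|=\frac1{|W|}\sum_\chi\bigg|\sum_{w\in Y}\chi(w)\bigg|^2\chi(\xi).
\]
By Parseval's identity, the coefficients of the non-principal characters here add up to $|Y|(1-|Y|/|W|)$. Therefore
\[
\mathbb E\,|(Y+\xi)\setminus Y|\ge\frac\delta4|Y|\Big(1-\frac{|Y|}{|W|}\Big).
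\]
Since $|(Y+jw)\setminus Y|\le j|(Y+w)\setminus Y|$ for every $w$, there are terms $x,y$ of $X'$ with
\begin{equation}\label{expand}
|(Y+x-y)\setminus Y|\ge\frac{\delta}{4J}|Y|\Big(1-\frac{|Y|}{|W|}\Big).
\end{equation}
They are distinct unless $Y$ is empty or equal to $W$.

Start with $Y=\{0\}$ and $X'=X$. Repeatedly choose $x,y$ as in \eqref{expand}, replace $Y$ by $Y\cup(Y+x-y)$, and delete $x,y$ from $X'$. While $|Y|\le|W|/2$, each step multiplies $|Y|$ by at least $1+\delta/(8J)$. Afterwards, each step multiplies $|W\setminus Y|$ by at most $1-\delta/(8J)$. So we reach $Y=W$ after $k\ll J\cL/\delta\ll p\cL^3/K$ steps, and in particular $k\le r$.

Let $R$ consist of the $k$ pairs used. The sums that take one term from each pair cover $ku+W$. If $r\le m\le|X|-r$, then $0\le m-k\le|X|-2k$, and we may add any $m-k$ terms outside $R$.
\end{proof}

We next cut a zero-sum free sequence into thick pieces. Decompositions of this kind appear in \cite{NV2} and \cite{PZ}. The proof of \eqref{dimineq}, which passes to a transversal subspace and applies the polynomial method, is modelled on \cite{PZ}.

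\begin{lemma}\label{decomp}
There is $M=\cL^{O(1)}$ with the following property. Every zero-sum free sequence over $V$ can be written as $S=E\cup Y_1\cup\dots\cup Y_k$, with $k\le M$ and $|E|\ll p/\cL^2$, where each $Y_i$ lies in a proper affine subspace $\Pi_i$. If $\dim\Pi_i\ge1$, then $Y_i$ is $K$-thick in $\Pi_i$ for some $K\ge\cL^9$. Moreover,
\begin{equation}\label{dimineq}
\sum_{\dim\Pi_i\ge j}|Y_i|\le(d-j)p+O(p/\cL^2)\qquad(1\le j\le d-1).
\end{equation}
\end{lemma}

\begin{proof}
Put $M_d=1$. For $j=d,\dots,1$ put $K_j=M_j\lceil\cL^9\rceil$ and $M_{j-1}=3K_jM_j$. We proceed in stages $j=d,\dots,1$. At the start of stage $j$ there are at most $M_j$ active pieces, each lying in an affine subspace of dimension $j$. Initially the only active piece is $S$.

An active piece $X$ with $|X|<p\cL^7/K_j$ is put into $E$. An active piece that is $K_j$-thick becomes one of the $Y_i$. For any other active piece, some $K_j$-slab omits fewer than $\delta|X|$ of its terms. We put those terms into $E$ and divide the rest among the at most $3K_j$ hyperplanes of the slab, obtaining active pieces for the next stage. By \eqref{olson}, each stage adds $O(p/\cL^2)$ terms to $E$. The pieces left after stage $1$ lie in single points, and they also become $Y_i$. We may take $M=M_0+\dots+M_d$. No piece is thick in $V$ itself, since Lemma \ref{cover} would then give a zero sum.

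It remains to prove \eqref{dimineq}. Let $I$ be the set of $i$ with $\dim\Pi_i\ge j$, which we may assume is nonempty. For $i\in I$, let $W_i$ be the direction of $\Pi_i$ and put $r_i=r(K_{\dim\Pi_i})$. Then $\sum_{i\in I}r_i\ll p/\cL^5$.

Choose linear forms $\theta_1,\dots,\theta_j$ in turn, so that $\theta_h$ vanishes on none of the nonzero spaces $W_i\cap\ker\theta_1\cap\dots\cap\ker\theta_{h-1}$ with $i\in I$. This is possible because fewer than $p$ proper subspaces cannot cover the dual of $V$. Then $(\theta_1,\dots,\theta_j)$ maps each $W_i$ onto $\F_p^j$. Its kernel $U$ therefore has dimension $d-j$ and contains a point $u_i$ of each $\Pi_i$.

By Lemma \ref{cover}, $mu_i\in\Sigma_m(Y_i)$ for $r_i\le m\le|Y_i|-r_i$. This range cannot contain $p$, since $S$ is zero-sum free. So
\[
D_i=\{0\}\cup\{r_i,\dots,|Y_i|-r_i\}
\]
may be regarded as a subset of $\F_p$ of size $|Y_i|-2r_i+2$, and the only solution of $\sum_{i\in I}m_iu_i=0$ with $m_i\in D_i$ is the trivial one. Let $u_{i,1},\dots,u_{i,d-j}$ be the coordinates of $u_i$ in a basis of $U$. The polynomial
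\[
\prod_{h=1}^{d-j}\bigg(1-\Big(\sum_{i\in I}m_iu_{i,h}\Big)^{p-1}\bigg)
\]
is nonzero at exactly one point of the grid $\prod D_i$. Any such polynomial has degree at least $\sum(|D_i|-1)$, as in Alon and F\"uredi \cite{AF}. Indeed, reducing it modulo the polynomials $\prod_{a\in D_i}(m_i-a)$ does not raise its degree, and yields a nonzero multiple of the Lagrange interpolation polynomial of that point. Hence $\sum_{i\in I}(|Y_i|-2r_i+1)\le(d-j)(p-1)$, which gives \eqref{dimineq}.
\end{proof}

Fix one such decomposition for each $S$, and call $S$ \emph{degenerate} if every $\Pi_i$ has dimension at most $d-2$.

\begin{lemma}\label{degenerate}
The number of degenerate zero-sum free sequences is $O(e^{-cp}\Omega)$.
\end{lemma}

\begin{proof}
The subspaces $\Pi_i$, the lengths $|Y_i|$ and the sequence $E$ can be chosen in $e^{o(p)}$ ways. These data determine the pieces that lie in single points. If $d=2$ they determine $S$, and the lemma follows from \eqref{Omegalower}.

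Let $d\ge3$. For $1\le j\le d-2$, the pieces of dimension $j$ together form a sequence, of length $n_j$ say, in a known set of at most $Mp^j$ points. For any $0<y<1$, the number of such sequences is at most $y^{-n_j}(1-y)^{-Mp^j}$. With $y=(2Mp^{j-1})^{-1}$ this is at most $p^{(j-1)n_j}\exp(O(p\log\cL))$. By \eqref{dimineq},
\[
\sum_{j=1}^{d-2}(j-1)n_j=\sum_{j=2}^{d-2}\sum_{h\ge j}n_h\le p\sum_{j=2}^{d-2}(d-j)+o(p)=\left(\binom{d-1}2-1+o(1)\right)p.
\]
Comparison with \eqref{Omegalower} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{full}: Hyperplane estimates}\label{hyper}

In this section and the next, a \emph{pair} $(S,f)$ consists of a zero-sum free sequence $S$ over $V$ and a nonzero linear form $f$. We write $H=\ker f$. We let $T$ be the part of $S$ in $H$, and $X_a$ the part of $S$ in the hyperplane $\{f=a\}$. From now on, ``thick'' and ``slab'' refer to these hyperplanes and to the parameter $K_0=\lfloor p/\cL\rfloor$. Put $r_0=r(K_0)\le2\cL^5$.

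A thick class has at least $\cL^8$ terms. A class $X_a$ that is not thick lies in a slab, apart from at most $\delta|X_a|+2\cL^8$ terms.

We call a pair $(S,f)$
\begin{itemize}
\item \emph{standard} if $1\le w_f(S)\le p$;
\item \emph{good} if $X_1$ is thick and $|X_1|\ge\beta p$;
\item \emph{admissible} if $S=T\cup E\cup S'$, where $|E|\le p/\cL^{3/2}$, the terms of $S'$ satisfy
\[
1\le\|f(x)\|\le\cL^2,\qquad\sum_{x\in S'}\|f(x)\|\le p,
\]
and for each $1\le b\le\cL^2$ the terms of $S'$ with $f(x)=-b$ lie in a slab.
\end{itemize}
A standard pair is admissible, as we see by putting into $E$ the terms with $\overline{f(x)}>\cL^2$.

\begin{lemma}\label{admissible}
If a zero-sum free sequence $S$ is not degenerate, then $(S,f)$ is admissible for some $f$.
\end{lemma}

\begin{proof}
Some piece of $S$ is $K$-thick in a hyperplane, with $K\ge\cL^9$. Let $f$ be a nonzero form that is constant on this hyperplane. By Lemma \ref{cover}, the constant is not $0$, and the piece has a subsequence $R$ of length $O(p/\cL^5)$ whose nonempty subsums cover a coset of $H$. The negative of this coset cannot meet $\Sigma(S\setminus R)$.

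So the subsums of the nonzero values of $f$ on $S\setminus R$ do not cover $\F_p$. In particular, none of these values occurs $p$ times. Apply Theorem \ref{NV}(ii) with $m=p$, and replace $f$ by the resulting multiple $bf$. Let $E$ consist of $R$, the terms deleted in Theorem \ref{NV}, and the at most $p/\cL^2$ other terms with $\|f(x)\|>\cL^2$. Then $|E|\ll p/\cL^2$, and only the condition on slabs remains to be checked.

Suppose that $X_a$ and $X_{-b}$ are both thick, where $1\le a,b\le\cL^2$. Since $(\cL^2+1)r_0\le\cL^8$, Lemma \ref{cover} gives
\[
\Sigma_{br_0}(X_a)+\Sigma_{ar_0}(X_{-b})=H,
\]
and $S$ is not zero-sum free. So after changing the sign of $f$ if necessary, none of the classes $X_{-b}$ with $1\le b\le\cL^2$ is thick. Moving a further $O(p/\cL^2)$ terms into $E$ leaves each of them inside a slab.
\end{proof}

\begin{lemma}\label{notgood}
The number of admissible pairs that are not good is $O(e^{-cp}\Omega)$.
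\end{lemma}

\begin{proof}
If $X_1$ is not thick, we move $O(p/\cL^2)$ more terms into $E$, so that the terms of $S'$ with $f=1$ also lie in a slab. The form $f$, the sequences $T$ and $E$, and the slabs can be chosen in $e^{o(p)}z_{d-1}$ ways. Given these, the number of possible $S'$ is at most
\[
\rho^{-p}\sum_{S'}\prod_{x\in S'}\rho^{\|f(x)\|}.
\]
We drop the condition $\sum\|f(x)\|\le p$, so that the sum factors over the values of $f$.

A slab has at most $3N/\cL$ points. By \eqref{facts}, the negative values of $f$ therefore contribute at most $\Psi(\rho)^{3N/\cL}=e^{o(p)}$. The values $a\ge2$ contribute at most $\Psi(\rho)^N(1-\rho)^N$. Thus the number of pairs is at most
\[
e^{o(p)}\,\Omega\,(1-\rho)^NZ,
\]
where $Z$ bounds the contribution of the value $1$.

If $X_1$ is not thick, we can take $Z=(1-\rho)^{-3N/\cL}=e^{o(p)}$, and $(1-\rho)^N\le e^{-cp}$. If $|X_1|<\beta p$, then for any $0<\varepsilon<1/2$ we can take $Z=(1-\varepsilon)^{-\beta p}(1-(1-\varepsilon)\rho)^{-N}$. In that case \eqref{facts} gives
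\[
(1-\rho)^NZ=(1-\varepsilon)^{-\beta p}\Big(1+\frac{\varepsilon\rho}{1-\rho}\Big)^{-N}\le\exp\big(-\varepsilon(s-\beta)p+O(\varepsilon^2p)\big).
\]
This is at most $e^{-cp}$ when $\varepsilon$ is a small enough constant.
\end{proof}

Lemmas \ref{degenerate}, \ref{admissible} and \ref{notgood}, together with \eqref{Omegaz}, have the following consequence.

\begin{corollary}\label{mostgood}
For $d\ge2$, the number of zero-sum free sequences over $\F_p^d$ that belong to no good pair is $O(e^{-cp}\Omega)$, and also $O(e^{-cp}z_d)$.
\end{corollary}

\section{Proof of Theorem \ref{full}: The main term}\label{main}

We now show that good pairs are nearly always standard. The inequality $\beta>1/2$ lets us pass from congruences to equations between integers.

\begin{lemma}\label{lift}
Let $r,n$ be integers with $1\le r\le(2\beta-1)p/4$ and $\beta p\le n<p+r$. Let $Y$ be a sequence over $\F_p$ such that $-m\notin\Sigma(Y)$ for $r\le m\le n-r$. Then the terms of $Y$ can be represented by integers in such a way that the negative ones have sum greater than $-r$ and the positive ones have sum less than $p-n+r$.
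\end{lemma}

\begin{proof}
Every element of $\Sigma(Y)$ has a representative in the open interval $I=(-r,p-n+r)$. We use these representatives for the terms of $Y$. If $x,y,x'\in I$ and $x+y\equiv x'\pmod p$, then
\[
|x+y-x'|<2(1-\beta)p+3r<p,
\]
so $x+y=x'$. By induction, every subsum of the representatives lies in $I$.
\end{proof}

\begin{lemma}\label{notstandard}
The number of good pairs that are not standard is $O(\exp(-cp^{2/5})\,\Omega)$.
\end{lemma}

\begin{proof}
Let $(S,f)$ be good, and put $n=|X_1|$. By Lemma \ref{cover}, $\Sigma_m(X_1)$ is the whole hyperplane $\{f=m\}$ for $r_0\le m\le n-r_0$. As $S$ is zero-sum free, we have $n-r_0<p$. These hyperplanes are therefore distinct, and
\begin{equation}\label{half}
|\Sigma(S)|\ge(n-2r_0)p^{d-1}\ge p^d/2.
\end{equation}
Also, Lemma \ref{lift} applies to the values of $f$ on $S\setminus(T\cup X_1)$. Representing the values on $X_1$ by $1$, we obtain integer representatives for all values of $f$ on $S\setminus T$. The negative ones have sum greater than $-r_0$, and the positive ones have sum less than $p+r_0$. If the pair is not standard, one of the following two cases occurs.

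Suppose first that some term $y$ has representative $-m$, where $1\le m<r_0$. Set aside $m-1$ terms of $X_1$, and let $g$ be the sum of these terms and $y$. For any other term $x$ of $X_1$, the element $g+x$ of $H$ is a nonempty subsum of $S\setminus T$. Hence $x\notin-g-\Sigma(T)$.

Suppose next that all the representatives are positive and have sum $p+m$, where $1\le m<r_0$. Set aside $m-1$ terms of $X_1$, and let $g$ be the sum of the remaining terms of $S\setminus T$. For any other term $x$ of $X_1$, the element $g-x$ of $H$ is a nonempty subsum of $S\setminus T$. Hence $x\notin g+\Sigma(T)$.

In either case, let $E$ consist of the terms set aside and the terms with negative representatives. Then $S=T\cup E\cup S'$, where $|E|\le2r_0$ and $w_f(S')\le p+r_0$. Moreover $S'$ avoids a translate of $\pm\Sigma(T)$ inside the hyperplane $\{f=1\}$. There are $\exp(O(\cL^6))$ choices for $f$, $E$, the sign and the translation. Given these and $T$, the number of choices for $S'$ is at most
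\[
\rho^{-p-r_0}\,\Psi(\rho)^N(1-\rho)^{|\Sigma(T)|}.
\]
The number of pairs in the lemma is therefore at most
\begin{equation}\label{Tsum}
\exp(O(\cL^6))\,\Lambda\sum_T\exp\big(-\rho|\Sigma(T)|\big),
\end{equation}
where $T$ runs over the zero-sum free sequences over $\F_p^{d-1}$.

If $d\ge3$, apply Corollary \ref{mostgood} and \eqref{half} in dimension $d-1$. All but $O(e^{-cp}z_{d-1})$ of the $T$ have $\rho|\Sigma(T)|\ge\rho N/2=p/2$, so the sum over $T$ is $O(e^{-cp}z_{d-1})$.

If $d=2$, then $\rho=\tau$. The partial sums of $T$ in any order are distinct, so $|\Sigma(T)|>|T|$. The $T$ with $|T|\ge p^{2/5}$ thus contribute at most $\exp(-\tau p^{2/5})z_1$. The other $T$ number at most $\exp(O(p^{2/5}\cL))$, whereas $z_1\ge P_1(p-1)\ge e^{\sqrt p}$.

In both cases \eqref{Tsum} is $O(\exp(-cp^{2/5})\,\Omega)$.
\end{proof}

\begin{lemma}\label{unique}
If $(S,f)$ is good and $(S,f')$ is standard, then $f'=f$.
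\end{lemma}

\begin{proof}
At most $p/K_0\le2\cL$ terms of $X_1$ have $\overline{f'(x)}>K_0$. If $f'$ did not vanish on $H$, some slab would omit at most $2\cL<\delta|X_1|$ terms of $X_1$, contrary to thickness. So $f'=bf$ for some $b\ne0$. Then $p\ge w_{f'}(S)\ge\overline b\,\beta p$, which forces $b=1$.
\end{proof}

We can now finish the proof of Theorem \ref{full}. For an atom $A$, let $\nu(A)$ be the number of forms $f$ with $w_f(A)=p$. By Lemma \ref{standardcount},
\begin{equation}\label{mainterm}
\sum_A\nu(A)=(p^d-1)\,z_{d-1}\left(\frac{P_N(p)}{N}+O(N)\right).
\end{equation}
By \eqref{PLambda}, this has order $\sqrt p\,\Omega$.

Delete one term from each atom $A$, and call the resulting zero-sum free sequence $S_A$. The map $A\mapsto S_A$ is injective. The weight of $A$ is a multiple of $p$ and the deleted term has weight at most $p-1$. Hence $w_f(A)=p$ if and only if $(S_A,f)$ is standard.

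If $\nu(A)=0$, then $S_A$ either belongs to no good pair or belongs to a good pair that is not standard. If $\nu(A)\ge2$, then by Lemma \ref{unique} none of the $\nu(A)$ standard pairs $(S_A,f)$ is good. Corollary \ref{mostgood} and Lemmas \ref{notstandard} and \ref{notgood} therefore give
\[
\#\{A:\nu(A)=0\}+\sum_{\nu(A)\ge2}\nu(A)\ll\exp(-cp^{2/5})\,\Omega.
\]
Together with \eqref{mainterm}, this proves both assertions of the theorem. \hfill$\square$

\section{Proof of Theorem \ref{shape}}\label{shapesec}

Put $\lambda_1=s_1=0$. For $d\ge2$ put $\lambda_d=d-2+\lambda$ and $s_d=d-2+s$. Say that a sequence over $\F_p^d$ is \emph{$\varepsilon$-typical} if its length and the size of its support are within $\varepsilon p$ of $\lambda_dp$ and $s_dp$ respectively. Along with the theorem, we prove by induction on $d$ that for each fixed $\varepsilon>0$ all but $o(z_d)$ zero-sum free sequences are $\varepsilon$-typical. For $d=1$ this is part of Proposition \ref{cyclic} below.

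Let $d\ge2$. By Theorem \ref{full}, it is enough to consider the atoms $T\cup B$ of Lemma \ref{standardcount}. By that lemma and the induction hypothesis, those for which $T$ is not $\varepsilon$-typical in $H$ number $o(a_d)$.

For fixed $f$, let $B$ run over all sequences outside $H$. For real $y$ with $|y|\le1/2$, we have
\begin{align*}
\sum_B\rho^{w_f(B)}e^{y|B|}&\le\prod_{a\ge1}(1-e^y\rho^a)^{-N}=\Psi(\rho)^N\exp\bigg(yN\sum_{a\ge1}\frac{\rho^a}{1-\rho^a}+O(y^2p)\bigg),\\
\sum_B\rho^{w_f(B)}e^{y|\supp B|}&\le\prod_{a\ge1}\Big(1+\frac{e^y\rho^a}{1-\rho^a}\Big)^{N}=\Psi(\rho)^N\exp\bigg(\frac{yN\rho}{1-\rho}+O(y^2p)\bigg).
\end{align*}
The coefficients of $y$ are $(\lambda_d-\lambda_{d-1})p+O(1)$ and $(s_d-s_{d-1})p+O(1)$. Take $y$ to be a small constant of either sign. It follows that at most $e^{-c(\varepsilon)p}\Lambda$ sequences $B$ of weight $p$ have length or support size differing from these values by more than $\varepsilon p$, where $c(\varepsilon)>0$. Such $B$ occur in at most $p^de^{-c(\varepsilon)p}\Omega=o(a_d)$ atoms.

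Thus all but $o(a_d)$ atoms are $3\varepsilon$-typical. As $\varepsilon$ is arbitrary, this is the first assertion. Since $|\supp A|\le dp$ for every atom, \eqref{za} gives $z_d\sim s_dp\,a_d$. Finally, the exceptional atoms give rise to only $o(pa_d)=o(z_d)$ zero-sum free sequences, which completes the induction. \hfill$\square$

\section{Analysis of $z_1$}\label{rankone}

It remains to justify the starting values used above. We deduce them from Theorem \ref{NV}(i) and Lemma \ref{lift}. The other ingredient is that almost all partitions have every possible subsum. This goes back to Erd\H os and Szalay \cite{ES}, and we prove the version we need. A partition of an integer less than $p$ is regarded as a zero-sum free sequence over $\F_p$.

Put $Q=\exp(\pi\sqrt{2p/3})$. The formula $P_1(n)\sim\exp(\pi\sqrt{2n/3})/(4\sqrt3\,n)$ of Hardy and Ramanujan \cite{HR} gives
\[
\sum_{n<p}P_1(n)\sim\frac{Q}{2\pi\sqrt{2p}}.
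\]
So \eqref{z1} follows from the next statement.

\begin{proposition}\label{cyclic}
We have $z_1\sim(p-1)\sum_{n<p}P_1(n)$. For each fixed $\varepsilon>0$, only $o(z_1)$ zero-sum free sequences over $\F_p$ have length greater than $\varepsilon p$.
\end{proposition}

\begin{proof}
Let $t=\exp(-\pi/\sqrt{6p})$ and $h=\lfloor2^{-41}\sqrt p\rfloor$. The inequality $\log\Psi(e^{-y})\le\pi^2/(6y)$ shows that $t^{-p}\Psi(t)\le Q$. In the same way, there are at most $e^{3\sqrt k}$ partitions of size at most $k$. Note also that $1-t^i\le2^{-40}$ for $i\le h$.

\smallskip\noindent\emph{Large subsums.}
Call a partition of $n<p$ \emph{rich} if $n\ge\beta p$, no part exceeds $h^2/50$, and at most $h/20$ of the integers $1,\dots,h$ fail to occur as parts. The first condition fails for $O(e^{-c\sqrt p}Q)$ partitions. So does the second, as we see by removing a largest part. The third fails for at most $2^h(2^{-40})^{h/20}t^{-p}\Psi(t)\le2^{-h}Q$ partitions.

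We claim that every integer in $[h,n-h]$ is a subsum of a rich partition of $n$. Let $D$ be the set of its distinct parts up to $h$, and reserve the $\lfloor h/10\rfloor$ largest elements of $D$. Each exceeds $h/2$, so their sum exceeds $h^2/25$. Given an integer $k\in[h,h^2/25]$, subtract reserved elements one at a time until the remainder $k'$ lies in $(h/2,3h/2]$. There are at least $h/4-1$ disjoint pairs of distinct integers in $[1,h]$ with sum $k'$. At most $h/20+h/10$ of them contain a missing or reserved number. Hence $k$ is a subsum of $D$.

The other parts are at most $h^2/50$. Adding them one at a time extends this interval of subsums past $n-h^2\ge n/2$. Taking complements proves the claim.

\smallskip\noindent\emph{Small subsums.}
For $1\le k<h$, let $U(k)$ count the partitions of size at most $p+k$ that do not have $k$ as a subsum. Such a partition has fewer than $k$ ones, so $U(k)\le kP_1(p+k)$. Also, it does not contain both $i$ and $k-i$ for any $1\le i<k/2$, so
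\[
U(k)\le t^{-p-k}\Psi(t)(1-t^k)^{\lfloor(k-1)/2\rfloor}\ll2^{-20k}Q.
\]
We use the first bound for $k<\cL$, where it is $O(kQ/p)$, and the second for $k\ge\cL$. This gives
\begin{equation}\label{small}
\sum_{1\le k<h}e^{3\sqrt k}\,U(k)=o(Q/\sqrt p).
\end{equation}

\smallskip\noindent\emph{The upper bound.}
Let $S$ be zero-sum free. Reduce all its multiplicities to at most $m=\lfloor p^{1/20}\rfloor$, and apply Theorem \ref{NV}(i). We obtain $bS=\mu\cup E$, where $b\neq0$ and $\mu$ is a partition of some $n<p$. Every value in $E$ either comes from one of the $O(p^{0.49})$ terms deleted in Theorem \ref{NV}, or occurs $m$ times in $\mu$. At most $\sqrt{2p/m}$ values do the latter. So $E$ has $O(p^{0.49})$ distinct terms, each occurring fewer than $p$ times, and there are $e^{o(\sqrt p)}$ choices for $b$ and $E$. It follows that $\mu$ is rich for all but $O(e^{-c\sqrt p}Q)$ sequences $S$.

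Suppose that $\mu$ is rich. Then Lemma \ref{lift} applies to $E$ with $r=h$. It shows that $bS=\mu^+\cup(-\mu^-)$, where $\mu^+$ and $\mu^-$ are partitions of sizes $n^+<p+h$ and $n^-<h$. We have $n^+\ne p$ because $S$ is zero-sum free.

Put $k=\max(n^-,n^+-p)$. If $k=0$, then $bS$ is a partition of an integer less than $p$. Otherwise $1\le k<h$, and $k$ is not a subsum of $\mu^+$. Indeed, if $k=n^-$, such a subsum would cancel $-\mu^-$, and if $k=n^+-p$, its complement in $\mu^+$ would have sum $p$. By \eqref{small}, the case $k\ge1$ accounts for $o(\sqrt p\,Q)$ sequences $S$.

Thus all but $o(\sqrt p\,Q)$ zero-sum free sequences are dilates of partitions of integers less than $p$. This gives the upper bound for $z_1$. A partition of $n$ into $\ell$ parts is determined by $\ell$ and a partition of $n-\ell$. So at most $p^3P_1(\lfloor(1-\varepsilon)p\rfloor)=o(Q)$ of these dilates have length greater than $\varepsilon p$.

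\smallskip\noindent\emph{The lower bound.}
Let $\mu'$ be a rich partition of size less than $p-1$ that has every $k<h$ as a subsum, and let $\mu$ be $\mu'$ with an extra part $1$. By \eqref{small}, there are $(1+o(1))\sum_{n<p}P_1(n)$ such $\mu$. For each part $x>1$ of $\mu$, the number $x-1$ is a subsum of $\mu'$. Hence $x$ is a subsum of the smaller parts of $\mu$.

Suppose that $b\neq0$ and $\sum_{x\in\mu}\overline{bx}<p$. Then no subsum of the numbers $\overline{bx}$ reaches $p$, and induction on $x$ gives $\overline{bx}=\overline b\,x$ for every part $x$. Since $\mu$ has size greater than $p/2$, we must have $b=1$. The sequences $b\mu$, with $b\neq0$ and $\mu$ as above, are therefore all distinct. This gives the lower bound for $z_1$ and completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} N. Alon and M. Dubiner, \emph{A lattice point problem and additive number theory}, Combinatorica \textbf{15} (1995), 301--309.

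\bibitem{AF} N. Alon and Z. F\"uredi, \emph{Covering the cube by affine hyperplanes}, European J. Combin. \textbf{14} (1993), 79--83.

\bibitem{CDG} K. Cziszter, M. Domokos and A. Geroldinger, \emph{The interplay of invariant theory with multiplicative ideal theory and with arithmetic combinatorics}, in: Multiplicative Ideal Theory and Factorization Theory, Springer, 2016; arXiv:1505.06059.

\bibitem{DEN} J. Dixmier, P. Erd\H os and J.-L. Nicolas, \emph{Sur le nombre d'invariants fondamentaux des formes binaires}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{305} (1987), 319--322.

\bibitem{ES} P. Erd\H os and M. Szalay, \emph{On some problems of J. D\'enes and P. Tur\'an}, in: Studies in Pure Mathematics, Birkh\"auser, 1983, 187--212.

\bibitem{FMPT} B. Finklea, T. Moore, V. Ponomarenko and Z. Turner, \emph{Invariant polynomials and minimal zero sequences}, Involve \textbf{1} (2008), 159--165.

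\bibitem{HR} G. H. Hardy and S. Ramanujan, \emph{Asymptotic formulae in combinatory analysis}, Proc. London Math. Soc. (2) \textbf{17} (1918), 75--115.

\bibitem{NV1} H. H. Nguyen and V. H. Vu, \emph{Classification theorems for sumsets modulo a prime}, J. Combin. Theory Ser. A \textbf{116} (2009), 936--959.

\bibitem{NV2} H. H. Nguyen and V. H. Vu, \emph{A characterization of incomplete sequences in vector spaces}, J. Combin. Theory Ser. A \textbf{119} (2012), 33--41; arXiv:1112.0754.

\bibitem{Olson} J. E. Olson, \emph{A combinatorial problem on finite abelian groups, I}, J. Number Theory \textbf{1} (1969), 8--10.

\bibitem{PZ} C. Pohoata and D. Zakharov, \emph{Zero subsums in vector spaces over finite fields}, Algebra Number Theory \textbf{16} (2022).

\bibitem{Pon} V. Ponomarenko, \emph{Minimal zero sequences of finite cyclic groups}, Integers \textbf{4} (2004), A24.

\bibitem{Rei} C. Reiher, \emph{A proof of the theorem according to which every prime number possesses property B}, Ph.D. thesis, Universit\"at Rostock, 2010.

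\bibitem{SC} S. Savchev and F. Chen, \emph{Long zero-free sequences in finite cyclic groups}, Discrete Math. \textbf{307} (2007), 2671--2679.

\bibitem{Yuan} P. Yuan, \emph{On the index of minimal zero-sum sequences over finite cyclic groups}, J. Combin. Theory Ser. A \textbf{114} (2007), 1545--1551.

\end{thebibliography}

\end{document}
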